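\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Om}{\overline\Omega}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generic formation of Dirac masses for a parabolic degenerate coupled system with a non-diffusing signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Othmer--Stevens system $u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln w)$, $w_t=w^\beta u$ in a bounded domain of dimension $N\le2$, in the range $\theta=\chi/(1-\beta)>1$. For every solution, a negative power of $w$ converges in $C^2$ at the maximal existence time. For an open and dense set of initial data, with no restriction on size or symmetry, the density $u$ develops Dirac masses at finitely many points. This happens in finite time if $\theta>1+2/N$ and in infinite time otherwise.
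\end{abstract}

\section{Introduction}

Many cells are guided by a substance which does not move, such as the extracellular matrix or the slime left by gliding bacteria. The corresponding models couple a parabolic equation with an ordinary differential equation. The second unknown is not smoothed, and at each point it records the whole history of the population.

A common form of these models is
\begin{equation}\label{gen}
u_t=\Delta u-\nabla\cdot\big(uS(w)\nabla w\big)+f(u,w),\qquad w_t=kw^\beta u,
\end{equation}
where $u$ is the cell density and $w$ the signal. For $k<0$ the signal is consumed. Rascle \cite{R} developed the classical local theory in this case, and Corrias, Perthame and Zaag \cite{CPZ} constructed global weak solutions. For constant $S$ and logistic $f$, Li\c tcanu and Morales-Rodrigo \cite{LM} proved that planar solutions are global and classical, and that they converge to a steady state when the initial density is positive. Other kinetics are treated in \cite{FFH,FT}.

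For $k>0$ the signal is produced, and a comparable description of large solutions has been missing. The basic example was introduced by Othmer and Stevens \cite{OS} as a continuum model of reinforced random walks:
\begin{align}
&u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln w),\qquad w_t=w^\beta u &&x\in\Omega,\ t>0,\label{P1}\\
&\partial_\nu u=\partial_\nu w=0 &&x\in\partial\Omega,\ t>0,\label{P2}\\
&u(x,0)=u_0(x)\ge0,\qquad w(x,0)=w_0(x)>0 &&x\in\Omega.\label{P3}
\end{align}
Here $\Omega\subset\mathbb R^N$ is a bounded domain with outer normal $\nu$, and $\chi>0$. The simulations in \cite{OS} show spreading, stable aggregation or blow-up, according to the kinetics. For $\beta=1$, Levine and Sleeman \cite{LS} found explicit blow-up solutions in one dimension. For $\beta<1$ the relevant parameter is
\[
\theta=\frac{\chi}{1-\beta}.
\]
Formal asymptotic expansions (see Stevens and Vel\'azquez \cite{SV}) suggest that the cells concentrate into Dirac masses when $\theta>1$, and that they do so in finite time when $\theta>1+2/N$.

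The closest rigorous work is that of Kang, Stevens and Vel\'azquez \cite{KSV}, who proved Dirac mass formation in one dimension for particular data. Conditions for global existence and for blow-up are given in \cite{AK,YCL}, and small global solutions in $\mathbb R^N$, $N\ge3$, are constructed in \cite{STV}. These results do not tell us whether concentration is the typical behavior. It is not the only one, since spatially constant solutions exist for all time.

The purpose of this paper is to determine the typical behavior for $N\le2$ and all $\theta>1$. We prove (Theorem \ref{main}) that there is an \emph{open and dense} set of data in the $C^2$ topology for which, at the maximal existence time $T$,
\begin{align*}
&T=\infty\quad\text{and}\quad u(t)\overset{*}{\rightharpoonup}\sum_{i=1}^nM_i\delta_{x_i} &&\text{if }1<\theta\le1+\tfrac2N,\\
&T<\infty\quad\text{and}\quad u(t)\overset{*}{\rightharpoonup}u_*+\sum_{i=1}^nM_i\delta_{x_i},\quad M_i>0, &&\text{if }\theta>1+\tfrac2N.
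\end{align*}
We also find the singular profile of $w$ and, in the first case, its growth rate. In particular, in any smooth planar domain with $\theta>2$, the data which lead to global solutions form a nowhere dense set. For $\theta\le1$ there is no concentration (Remark \ref{small}).

The proof has two main parts. The first is an a priori estimate for all solutions: the function $w^{1-\beta-\chi}$ stays bounded in $C^2$ up to time $T$, and its Hessian is almost frozen where the function is small. The second is a perturbation argument which makes the zeros of the limit profile nondegenerate. It does not require the profile to depend continuously on the data. The substitution $v=uw^{-\chi}$ is a standard one for such systems (compare \cite{FFH,LM}), and the arrangement of discs in Lemma \ref{pattern} is that of a Lorentz gas with finite horizon.

Section \ref{prel} contains notation and auxiliary results, and Section \ref{loc} the local theory. The a priori estimates are proved in Section \ref{apr}. In Section \ref{dens} we show that nondegenerate profiles arise from a dense set of data. Section \ref{asy} describes the asymptotic behavior of the corresponding solutions and proves that it is stable.

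\section{Preliminaries}\label{prel}

From now on $N\in\{1,2\}$, $\partial\Omega$ is of class $C^\infty$, $\beta<1$ and $\theta>1$. We write $\Omega_r(x)=\Omega\cap B_r(x)$, $\fint$ for a mean value, and $\lambda(A)$ for the smallest eigenvalue of a symmetric matrix $A$. The letters $c,C$ denote positive constants, and $f\simeq g$ means $cg\le f\le Cg$.

Let $C^2_\nu=\{f\in C^2(\Om):\partial_\nu f=0\}$. We extend each $f\in C^2_\nu$ to a fixed neighborhood of $\Om$ by the reflection $f(x+d\nu(x))=f(x-d\nu(x))$, $x\in\partial\Omega$. The extension is of class $C^2$ and takes no new values. Its gradient and Hessian are bounded by $C|\nabla f|$ and $C(|\nabla f|+|D^2f|)$ at the mirror point. Small balls and segments are understood in this neighborhood. In particular, $\nabla f=0$ at every minimum point in $\Om$. A zero of $f\ge0$ is called \emph{nondegenerate} if $D^2f$ is positive definite there.

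\begin{lemma}\label{elem}
(i) If $0\le f\in C^2_\nu$ and $f,|D^2f|\le K$, then $|\nabla f|^2\le CKf$, with $C=C(\Omega)$.

(ii) Let $0\le F\in C^2_\nu$ have $n\ge1$ zeros, all nondegenerate. If $0\le f\in C^2_\nu$ is close enough to $F$ in $C^2$, then $f$ has no degenerate zero, and there are $\xi_1,\dots,\xi_n\in\Om$ such that
\[
f(x)\simeq\min_i\big(f(\xi_i)+|x-\xi_i|^2\big),
\]
with constants independent of $f$.
\end{lemma}

\begin{proof}
Part (i) is Glaeser's inequality \cite{G}: take $s=c\sqrt{f(x)/K}$ in $0\le f(x)-s|\nabla f(x)|+CKs^2$. In (ii), $f$ is uniformly convex on fixed balls around the zeros of $F$ and bounded below elsewhere. Let $\xi_i$ be its minimum points in these balls. They lie in $\Om$, by uniqueness and reflection.
\end{proof}

Let $Q_r=\Omega_r(x)\times(t-r^2,t]$. For $g$ defined on $Q=Q_{jr}$ we put $\|g\|_Q=\sup_Q|g|+r^{1/2}[g]_Q$, where $[g]_Q$ is the H\"older seminorm with exponents $1/2$ in space and $1/4$ in time.

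\begin{lemma}\label{schauder}
Let $x\in\Om$ and $r\le r_0(\Omega)$. Let $v$ be a classical solution of $v_t-\Delta v+B\cdot\nabla v=f$ in $Q_{4r}$, with $\partial_\nu v=0$ on $\partial\Omega$ and $r\|B\|_{Q_{4r}}\le A$. Then, with $C=C(\Omega,A)$:

(i) if $|f|\le Ar^{-2}|v|$, then $\|v\|_{Q_{3r}}\le C\fint_{Q_{4r}}|v|$;

(ii) at the point $(x,t)$,
\[
r|\nabla v|+r^2|D^2v|+r^{5/2}[D^2v(\cdot,t)]_{C^{1/2}(\Omega_r(x))}\le Cr\fint_{Q_{4r}}|\nabla v|+Cr^2\|f\|_{Q_{3r}},
\]
and the first term on the right may be replaced by $C\sup_{Q_{4r}}|v|$.
\end{lemma}

\begin{proof}
We use the local $L^p$ and Schauder estimates up to the boundary \cite{LSU,Li} in scale invariant form. They give (i). They also bound the left side of (ii) by $C\fint_{Q_{2r}}|v-k|+Cr^2\|f\|_{Q_{3r}}$ for every constant $k$, and $k=0$ gives the last assertion.

Now test the equation with a cutoff function $\varphi$ of $B_{3r}(x)$. On $(t-4r^2,t]$ the mean $\int v\varphi/\int\varphi$ varies by at most $Cr\fint_{Q_{4r}}|\nabla v|+Cr^2\sup_{Q_{3r}}|f|$. Take for $k$ one of its values and apply Poincar\'e's inequality.
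\end{proof}

\section{Local existence in time and uniqueness}\label{loc}

The space of initial data is
\[
\X=\{(u_0,w_0)\in C^2_\nu\times C^2_\nu:\ u_0\ge0,\ u_0\not\equiv0,\ w_0>0\text{ in }\Om\},
\]
with the $C^2$ topology. Since $\chi+\beta>1$, we may set
\[
v=uw^{-\chi},\qquad y=\frac{w^{1-\beta-\chi}}{\chi+\beta-1},\qquad m=\frac\theta{\theta-1}>1,\qquad a=y^{-m},\qquad\sigma=2m-N>0.
\]
Then $u$ and $w^{1-\beta}$ are constant multiples of $av$ and $y^{1-m}$, and
\[
\theta>1+\frac2N\iff\sigma<2 .
\]
The map $(u_0,w_0)\mapsto(v_0,y_0)$ is a homeomorphism of $\X$. The problem \eqref{P1}--\eqref{P3} becomes
\begin{equation}\label{div}
(av)_t=\nabla\cdot(a\nabla v),\qquad y_t=-v,\qquad\partial_\nu v=\partial_\nu y=0,
\end{equation}
and the first equation can be written as
\begin{equation}\label{nondiv}
v_t=Lv-\frac{mv^2}y,\qquad L=\Delta-m\frac{\nabla y}{y}\cdot\nabla .
\end{equation}

We put $h(t)=\min y(\cdot,t)$ and $P=\int_\Omega y_0^{-m}v_0$. Let $\X_R$ be the set of data with $\|v_0\|_{C^2},\|y_0\|_{C^2}\le R$ and $h(0),P\ge1/R$. In Sections \ref{loc} and \ref{apr} the data belong to $\X_R$, and constants depend only on $\Omega$, $m$ and $R$.

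\begin{theorem}\label{local}
There is a unique maximal solution of \eqref{div} with $v\in C([0,T);C^1(\Om))\cap C^{2,1}(\Om\times(0,T))$ and $0<y\in C([0,T);C^2_\nu)$. It satisfies $0<v\le R$ for $t>0$. Moreover:

(i) if $T<\infty$, then $\|\nabla y\|_\infty+1/h$ is unbounded on $[0,T)$;

(ii) if $t<T$ and a sequence of data converges to $(v_0,y_0)$ in $C^1\times C^1$, then the corresponding solutions eventually exist on $[0,t]$ and converge to $(v,y)$ in $C([0,t];C^1\times C^1)$;

(iii) there is $\tau=\tau(R)\in(0,T)$ such that $y\ge1/(2R)$ on $[0,\tau]$ and $\int_0^\tau\|v\|_{C^{5/2}}\,dt\le C$.
\end{theorem}

\begin{proof}
The Neumann heat semigroup is strongly continuous on $\{f\in C^1(\Om):\partial_\nu f=0\}$ and satisfies $\|e^{t\Delta}f\|_{C^1}\le C(1+t^{-1/2})\|f\|_\infty$. The terms of \eqref{nondiv} other than $v_t$ and $\Delta v$ define a locally Lipschitz map from $C^1\times\{y\in C^1:y>0\}$ to $C^0$. The contraction principle, applied to Duhamel's formula with $y=y_0-\int_0^tv$, gives a unique local solution and (ii). The existence time depends only on the $C^1$ norms of the data and on $h(0)$.

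By the $L^p$ theory, $v$ and $\nabla v$ are bounded in $C^{1/2,1/4}(\Om\times[0,\tau])$, and hence so is $\nabla y$. Thus $v$ is classical for $t>0$. Lemma \ref{schauder} with $r=c\sqrt t$ gives $\|v(t)\|_{C^{5/2}}\le Ct^{-3/4}$, which proves (iii) and the regularity of $y$. The bounds on $v$ follow from the maximum principle. Finally, if $\nabla y$ and $1/y$ are bounded, then \eqref{nondiv} is a linear equation with bounded coefficients. So $\|v\|_{C^1}$ is bounded and the solution can be continued.
\end{proof}

From \eqref{div} we obtain
\begin{equation}\label{mass}
\int_\Omega av=P,\qquad\int_\Omega y^{1-m}=\int_\Omega y_0^{1-m}+(m-1)Pt .
\end{equation}
For smooth $H$ we also have
\begin{equation}\label{lyap}
\frac d{dt}\int_\Omega aH(v)=-\int_\Omega aH''(v)|\nabla v|^2-m\int_\Omega\frac{av}y\big(vH'(v)-H(v)\big).
\end{equation}
By approximation, $\int_\Omega aH(v)$ is nonincreasing for every convex $H$ with $H(0)=0$.

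\section{A priori estimates and the limit profile}\label{apr}

This section is devoted to the following theorem, which holds for all solutions.

\begin{theorem}\label{profile}
Let $\alpha=\min\{1/2,\sigma/8\}$. For $x\in\Om$ and $0\le t<T$ we have
\begin{gather}
\|y(t)-y_0\|_{C^{2+\alpha}}\le C,\qquad v\le Cy^{\sigma/2},\label{A1}\\
\int_t^T|\nabla v(x,t')|\,dt'\le Cy(x,t)^{1/2+\alpha},\qquad\int_t^T|D^2v(x,t')|\,dt'\le Cy(x,t)^{\alpha}.\label{A2}
\end{gather}
As $t\to T$, $y(t)$ decreases and converges in $C^2$ to a function $F\in C^2_\nu$ with $\min F=0$, and
\begin{equation}\label{T}
T<\infty\iff\int_\Omega F^{1-m}<\infty .
\end{equation}
\end{theorem}

We call $F$ the \emph{profile} of the solution.

\subsection{Sublevel sets}

\begin{lemma}\label{sub}
There is $C_1$ such that $|\{y(t)\le s\}|\ge cs^{N/2}$ whenever $C_1h(t)\le s\le1$.
\end{lemma}

\begin{proof}
By \eqref{nondiv},
\[
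\partial_t\Big(v+\Delta y-\frac m2\frac{|\nabla y|^2}y\Big)=-\frac{mv^2}y-\frac m2\frac{v|\nabla y|^2}{y^2}\le0 .
\]
Hence $\Delta y\le C+\frac m2|\nabla y|^2/y$, and $z=y^{1-m}\in C^2_\nu$ satisfies
\[
-\Delta z=(m-1)y^{-m}\big(\Delta y-m|\nabla y|^2/y\big)\le Ch^{-m}.
\]
Let $Z=\max z=h^{1-m}$. We have $z=e^{\rho\Delta}z-\int_0^\rho e^{s\Delta}\Delta z\,ds$ and $z\le Z/4+Z\mathbf 1_{\{z>Z/4\}}$. For $\rho=ch$ with $c$ small, this gives
\[
Z\le\frac Z4+CZ\rho^{-N/2}|\{z>Z/4\}|+\frac Z4 .
\]
Thus $|\{y(t)\le C_1h(t)\}|\ge ch(t)^{N/2}$ with $C_1=4^{1/(m-1)}$. Since $y$ decreases in time, the claim follows by using this bound at the earlier time when $C_1h=s$, or at time $0$ if $s>C_1h(0)$.
\end{proof}

\subsection{Decay of the Lyapunov functions}

Let $E=\int_\Omega av^2$ and $D=\int_\Omega a|\nabla v|^2$.

\begin{lemma}\label{decay}
There is $\delta>0$ such that $E(t)\le C(1+t)^{-1-\delta}$ on $[0,T)$.
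\end{lemma}

\begin{proof}
By \eqref{lyap}, $-E'=2D+m\int av^3/y$. For $0<s\le1$,
\[
\int_{\{y\le s\}}av^2\le\Big(P\int_{\{y\le s\}}av^3\Big)^{1/2}\le C(s|E'|)^{1/2}.
\]
For any set $A\subset\Omega$ of positive measure, Poincar\'e's inequality gives
\[
\int_\Omega v^2\le C|A|^{-1}\Big(\int_\Omega|\nabla v|^2+\int_Av^2\Big).
\]
Take $A=\{y\le s_1\}$ with $C_1h\le s_1\le1$. By Lemma \ref{sub},
\[
\int_{\{y>s\}}av^2\le Cs^{-m}\big(s_1^{-N/2}D+s_1^{\sigma/2}E\big).
\]
We choose $s_1=cs^{2m/\sigma}$, so that the last term contributes at most $E/2$. With $b=m+Nm/\sigma$ we obtain
\begin{equation}\label{ode}
-E'\ge c\min\{E^2/s,\ s^bE\}\qquad\text{provided that }cs^{2m/\sigma}\ge C_1h .
\end{equation}

By \eqref{mass}, $h(t)\le Ct^{-1/(m-1)}$. Fix $\delta>0$ with $2m\delta/\sigma<1/(m-1)$ and $b\delta\le1/2$. For $t\ge C$ and $2t<T$, \eqref{ode} holds on $[t,2t]$ with $s=t^{-\delta}$. While $E\ge s^{b+1}$, it gives exponential decay at a rate at least $ct^{-1/2}$. So $E(3t/2)\le s^{b+1}$ for $t\ge C$. After that time $E'\le-cE^2/s$, whence $E(2t)\le Cs/t$. For bounded times we use $E\le E(0)$.
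\end{proof}

Put $\omega(t)=(1+t)^{1+\delta/2}$ and let $0<\kappa\le1$. By H\"older's inequality, $\int av^{1+\kappa}\le P^{1-\kappa}E^\kappa\le C(1+t)^{-\kappa(1+\delta)}$. We multiply \eqref{lyap}, with $H(v)=v^{1+\kappa}$, by $\omega^\kappa$ and integrate by parts in time. This shows that
\begin{equation}\label{diss}
\mathcal E(J):=\int_J\omega^\kappa\int_\Omega a\Big(v^{\kappa-1}|\nabla v|^2+\frac{v^{2+\kappa}}y\Big)\le C(\kappa)\qquad\text{for all }J\subset(0,T).
\end{equation}
The case $\kappa=1$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{tail}
\int_t^T\sqrt D\le C(1+t)^{-\delta/4}.
\end{equation}
In the rest of this section, $\mathcal E$ is taken with $\kappa=\min\{1/2,\sigma/4\}$.

\subsection{Estimates for $\nabla v$ and $D^2v$}

In the next lemma it is essential that the first bound is linear in $K$. This is where $N\le2$ is needed.

\begin{lemma}\label{block}
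There are $c_0$ and $C$, independent of $K$, with the following property. Let $K\ge R$ and $|D^2y|\le K$ on $\Om\times[0,t_*]$, where $t_*<T$. Let $x\in\Om$, and let $I\subset[\tau,t_*]$ be an interval on which $s<y(x,\cdot)\le2s$. Put
\begin{gather*}
r=c_0\sqrt{s/K},\qquad J=\bigcup_{t\in I}(t-16r^2,t],\\
W(t)=r^{-1}|\nabla v(x,t)|+|D^2v(x,t)|+r^{1/2}[D^2v(\cdot,t)]_{C^{1/2}(\Omega_r(x))}.
\end{gather*}
Then $s/2\le y\le4s$ on $\Omega_{4r}(x)\times J$, and
\[
\int_IW\,dt\le CKs^{\alpha}\mathcal E(J)^{1/2},\qquad\sup_IW\le Cr^{-2},\qquad\sup_Iv(x,\cdot)\le CKs^{\sigma/2}.
\]
\end{lemma}

\begin{proof}
We have $|y_t|\le K$, and $|\nabla\sqrt y|\le C\sqrt K$ by Lemma \ref{elem}. For small $c_0$ this gives the bounds on $y$, together with $r\le r_0$ and $16r^2\le\tau/2$. Interpolating between $|y_t|\le K$ and $|D^2y|\le K$, we get $|\nabla y(\cdot,t)-\nabla y(\cdot,t')|\le CK|t-t'|^{1/2}$ for $|t-t'|\le16r^2$.

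Hence, on each cylinder $Q_{4r}$ with vertex $(x,t)$, $t\in I$, Lemma \ref{schauder} applies to \eqref{nondiv} with $B=m\nabla y/y$, $f=-mv^2/y$ and $A$ independent of $K$. Part (i) and \eqref{mass} give
\[
v(x,t)\le C\fint_{Q_{4r}}v\le Cs^mr^{-N}=CK^{N/2}s^{\sigma/2},\qquad\|f\|_{Q_{3r}}\le C\fint_{Q_{4r}}\frac{v^2}y .
\]
Part (ii) then gives $W\le Cr^{-2}$ and, by Fubini's theorem,
\[
\int_IW\le\frac Cr\int_J\fint|\nabla v|+C\int_J\fint\frac{v^2}y,
\]
where the means are taken over $\Omega_{4r}(x)$.

Since $y_t=-v$, we have $\int_Jv\,dt\le4s$ at each point of $\Omega_{4r}(x)$. As $1/\omega$ is integrable, H\"older's inequality yields $\int_J\omega^{-\kappa}\fint v^{1-\kappa}\le Cs^{1-\kappa}$. Therefore
\[
\frac1r\int_J\fint|\nabla v|\le\frac Cr\big(s^mr^{-N}\mathcal E(J)\big)^{1/2}s^{(1-\kappa)/2}
=CK^{(N+2)/4}s^{(\sigma-2\kappa)/4}\mathcal E(J)^{1/2}.
\]
Similarly,
\[
\int_J\fint\frac{v^2}y\le\Big(\int_J\fint\frac{v^{2+\kappa}}y\Big)^{\frac1{1+\kappa}}\Big(\int_J\fint\frac vy\Big)^{\frac\kappa{1+\kappa}}
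\le C\big(K^{N/2}s^{\sigma/2}\mathcal E(J)\big)^{\frac1{1+\kappa}}.
\]
Since $N\le2$, $s\le R$ and $\mathcal E\le C$, both expressions are at most $CKs^\alpha\mathcal E(J)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
\emph{Step 1: $D^2y$ is bounded.} Fix $t_*\in(\tau,T)$ and $\eps_0>0$. By \eqref{diss} we can choose $\tau=t_0<\dots<t_n=t_*$ with $\mathcal E([t_j,t_{j+1}])\le\eps_0$ and $n\le1+C/\eps_0$. Let $K_j=R+\max_{t\le t_j}\|D^2y(t)\|_\infty$. By Theorem \ref{local}, $K_0\le C$.

Fix $x$, and split $[t_j,t_{j+1}]$ into the intervals on which $s<y(x,\cdot)\le2s$, with $s\in2^{\mathbb Z}$. We use Lemma \ref{block} with $K=K_{j+1}$. From each interval we remove the times $t<t_j+16r^2$. Such times occur only if $s<y(x,t_j)\le4s$, hence for at most two values of $s$. Since $W\le Cr^{-2}$, they contribute at most $C$ to $\int|D^2v|\,dt$. For the remaining intervals $J\subset[t_j,t_{j+1}]$. Summing over $s\le R$, we find
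\[
K_{j+1}\le K_j+C+C\eps_0^{1/2}K_{j+1}.
\]
We fix $\eps_0$ with $C\eps_0^{1/2}\le1/2$. Then $K_n\le C$, independently of $t_*$.

\emph{Step 2: the estimates.} On $[0,\tau]$ we use Theorem \ref{local}(iii). On $[\tau,T)$ we can now apply Lemma \ref{block} with $K=C$, so that $r\simeq\sqrt s$. It gives the bound on $v$, and summation over the dyadic levels $s\le y(x,t)$ gives \eqref{A2}.

For the H\"older estimate let $d=|x-x'|$. A level with $r>d$ contributes at most $C(d/r)^{1/2}r^{2\alpha}\le Cd^\alpha r^\alpha$ to $\int|D^2v(x,t)-D^2v(x',t)|\,dt$. These terms add up to at most $Cd^\alpha$. At the remaining times $y(x,t)\le Cd^2$, and hence $y(x',t)\le Cd^2$. By \eqref{A2} these times contribute at most $Cd^{2\alpha}$. This proves \eqref{A1}.

\emph{Step 3: the limit.} Monotonicity and \eqref{A1} give convergence in $C^2$. We have $\min F=0$ by Theorem \ref{local}(i) if $T<\infty$, and by \eqref{mass} if $T=\infty$. Finally, \eqref{T} follows from \eqref{mass} by monotone convergence.
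\end{proof}

Near a zero $x_*$ we have $F\le C|x-x_*|^2$. By \eqref{T}, every solution is therefore global when $\sigma\ge2$.

\section{Density of the nondegenerate data}\label{dens}

Let $\mathcal G\subset\X$ be the set of data whose profile has only nondegenerate zeros. We now prove:

\begin{theorem}\label{dense}
The set $\mathcal G$ is dense in $\X$.
\end{theorem}

Fix $(v_0,y_0)\in\X$. Choose $R$ and $\eps_1>0$ such that $(v_0,y_0+p)\in\X_R$ for all $p\in C^2_\nu$ with $\|p\|_{C^2}\le\eps_1$. We call such $p$ \emph{admissible}, and we write the corresponding profile as
\[
F[p]=\Phi[p]+p .
\]
By \eqref{A1}, the functions $\Phi[p]-y_0$ are bounded in $C^{2+\alpha}$. So the Hessians $D^2\Phi[p]$ have a common modulus of continuity.

A small perturbation might delay the blow-up and change the profile substantially. The next lemma shows that it cannot do so where the profile is small.

\begin{lemma}\label{frozen}
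Let $p$ be admissible and $\mu>0$. If $p'$ is admissible and $\|p'-p\|_{C^1}$ is small enough, depending on $p$ and $\mu$, then
\[
|\nabla\Phi[p']-\nabla\Phi[p]|\le C(F[p]+\mu)^{1/2+\alpha},\qquad|D^2\Phi[p']-D^2\Phi[p]|\le C(F[p]+\mu)^{\alpha},
\]
with $C$ independent of $p$, $p'$ and $\mu$.
\end{lemma}

\begin{proof}
Let $(v,y)$ and $(\tilde v,\tilde y)$ be the solutions for $p$ and $p'$. Choose $t<T$ with $y(t)\le F[p]+\mu/2$. By Theorem \ref{local}(ii), if $p'$ is close to $p$ in $C^1$, then $\tilde y(t)$ exists and $\tilde y(t)\le F[p]+\mu$. Moreover $\int_0^t(\tilde v-v)$ is as small as we wish in $C^1$, and hence in $C^2$ by \eqref{A1}. Apply \eqref{A2} to both solutions from time $t$ on.
\end{proof}

\subsection{An oscillating perturbation}

\begin{lemma}\label{pattern}
There are $L_1,c_1>0$ with the following property. For every small $\eta>0$ there is a finite sum $\psi^\eta$ of smooth functions in $C^2_\nu$, called \emph{wells}, whose supports have diameter at most $C\eta$ and do not overlap, such that $|D^j\psi^\eta|\le C\eta^{2-j}$ for $0\le j\le3$ and the following holds.

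Let $\eps>0$, $x\in\Om$, and let $f$ be of class $C^2$ on $B=\overline B_{L_1\eta}(x)$, with
\[
\lambda(D^2f(x))\le c_1\eps,\qquad|D^2f-D^2f(x)|\le c_1\eps\quad\text{on }B .
\]
If $x$ minimizes $f+\eps\psi^\eta$ on $B$, then $D^2(f+\eps\psi^\eta)(x)$ is positive definite.
\end{lemma}

\begin{proof}
Let $g$ be smooth and nondecreasing, with $g(s)=s-1$ for $s\le0.95$ and $g(s)=0$ for $s\ge1$. The well of center $\xi$ and radius $\rho$ is $\eta^2g(|x-\xi|^2/\rho^2)$. We arrange wells so that $\psi=\psi^\eta$ satisfies:
\begin{itemize}
\item[(a)] $-\eta^2\le\psi\le0$, and $D^2\psi\ge\frac1{100}\mathrm{Id}$ wherever $\psi\le-\eta^2/10$;
\item[(b)] every segment of length $L_1\eta$ starting in $\Om$ contains a point where $\psi\le-\eta^2/6$.
\end{itemize}
For $N=1$ we take adjacent wells of a common radius $\rho\in[\eta,2\eta]$, with both ends of $\Omega$ among the centers.

Let $N=2$, and consider the triangular lattice of side $2\eta$. Every line passes at distance less than $0.9\eta$ from a lattice point. Indeed, a line of irrational direction is dense modulo the lattice, and parallel rows of lattice points are at most $\sqrt3\eta$ apart. By compactness, the same holds for every segment of length $L_0\eta$, for some absolute constant $L_0$. Put $L_2=L_0+100$ and $L_1=30L_2$.

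Along $\partial\Omega$ we place wells of radius $10\eta$, with consecutive centers between $L_2\eta$ and $2L_2\eta$ apart. For these wells we compute $|x-\xi|^2$ in normal coordinates (arc length and distance to $\partial\Omega$), so that they belong to $C^2_\nu$. We then add all wells of radius $\eta$ centered at lattice points whose supports lie in $\Omega$ and avoid the boundary wells. Property (a) and the derivative bounds are clear for small $\eta$.

Property (b) needs proof only near $\partial\Omega$. After a dilation by $1/\eta$, the boundary is a line and the extension is a mirror image, up to errors $O(\eta)$. The two lines at distance $5$ from the boundary cut the segment into at most three pieces, one of which has length at least $10L_2$. If this piece lies between the two lines, it passes within distance $5$ of the center of a boundary well. Otherwise, after a reflection if necessary, it contains a segment of length $L_0$ in the domain which stays at distance at least $13$ from all these centers. The lattice wells meeting this segment have been kept, so $\psi/\eta^2\le0.81-1+O(\eta)$ somewhere on it. This proves (b).

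In both dimensions we may assume $L_1\ge100$, and we set $c_1=1/(15L_1^2)$. Let $e$ be a unit eigenvector for $\lambda=\lambda(D^2f(x))$, oriented so that $\nabla f(x)\cdot e\le0$. By minimality,
\[
\eps\psi(x)\le\eps\psi(x+se)+\tfrac12(\lambda+c_1\eps)s^2,\qquad0\le s\le L_1\eta .
\]
Choosing $s$ by (b), we get $\psi(x)\le-\eta^2/6+\eta^2/15=-\eta^2/10$, so $D^2\psi(x)\ge\frac1{100}\mathrm{Id}$. Choosing $s=L_1\eta$, we get $\lambda\ge-c_1\eps-2\eps/L_1^2>-\eps/100$. The assertion follows.
\end{proof}

\subsection{Removal of the degenerate zeros}

The perturbation $\eps\psi^\eta$ confines the possible degenerate zeros to regions where $\Phi$ is uniformly convex. We treat these regions one after another, using finer perturbations with disjoint supports.

\begin{proof}[Proof of Theorem \ref{dense}]
Let $\eps>0$ be small. Choose $\ell>0$ so small that, for all admissible $p$:
\begin{itemize}
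\item the oscillation of $D^2\Phi[p]$ on balls of radius $\ell$ is at most $c_1\eps/16$;
\item for $\mu\le\ell^2$, the second bound in Lemma \ref{frozen} is at most $c_1\eps/4$ within distance $\ell$ of any zero of $F[p]$.
\end{itemize}
The second condition can be met because $F[p]\le C\ell^2$ there. Below, $\eta$ is small in terms of $\eps$ and $\ell$. The constants $C$, $\Lambda$ and $\rho$ depend neither on $\eta$ nor on the step of the construction.

Starting from $p_0=\eps\psi^\eta$, we construct functions $p_j=p_0+q_1+\dots+q_j$ and points $\bar x_1,\dots,\bar x_j\in\Om$ at mutual distances at least $\ell$. Each $q_i$ is $\eps$ times a sum of some of the wells of $\psi^{\eta_i}$, and it is supported in $B_{2\Lambda\eta}(\bar x_i)$. The scales $\eta_i$ are chosen successively so small that $\sum\|q_i\|_{C^1}\le\eta^2$ and that Lemma \ref{frozen}, with $\mu=\eta^2$, applies to $p=p_i$, $p'=p_k$ whenever $i<k$. Since the $q_i$ have disjoint supports,
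\[
\|p_j\|_{C^2}\le C\eps,\qquad|\nabla p_j|\le C\eps\eta,
\]
and in particular $p_j$ is admissible. We shall ensure that
\begin{equation}\label{heal}
F[p_k]\text{ has no degenerate zero in }B_\ell(\bar x_i)\quad\text{for }1\le i\le k .
\end{equation}

Suppose that $p_j$ has been constructed, and write $F=F[p_j]$, $\Phi=\Phi[p_j]$. If $F$ has no degenerate zero, we stop. Otherwise let $\bar x=\bar x_{j+1}$ be one. By \eqref{heal}, it lies at distance at least $\ell$ from the earlier points, so $F=\Phi+\eps\psi^\eta$ on $B_{\ell/2}(\bar x)$. Since $\bar x$ is degenerate, Lemma \ref{pattern} forces
\[
\lambda(D^2\Phi(\bar x))>c_1\eps .
\]
We must define $q_{j+1}$ so that \eqref{heal} holds near $\bar x$ for every later function $p_k$, $k\ge j+1$. Write $F'=F[p_k]$ and $\Phi'=\Phi[p_k]$.

\emph{Location of the zeros.} By the choice of $\ell$, we have $D^2\Phi'\ge\frac12c_1\eps\,\mathrm{Id}$ on $B_\ell(\bar x)$. Since $F(\bar x)=0$ and $\nabla F(\bar x)=0$, Lemma \ref{frozen} gives $|\nabla\Phi'(\bar x)|\le C\eps\eta+C\eta^{1+2\alpha}$. At a zero $x\in B_\ell(\bar x)$ of $F'$ we have $|\nabla\Phi'(x)|=|\nabla p_k(x)|\le C\eps\eta$. Hence $|x-\bar x|\le\Lambda\eta$ for a constant $\Lambda$, which we now fix.

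On $B=B_{2\Lambda\eta}(\bar x)$ we have $F\le C\eta^2$. So on this ball
\begin{equation}\label{split}
F'=f+q_{j+1},\qquad|\nabla f-\nabla F|\le C\eta^{1+2\alpha},\qquad|D^2f-D^2F|\le C\eta^{2\alpha},
\end{equation}
where $f=F+\Phi'-\Phi$. In particular, $|\nabla F(x)|\le\eta^{1+\alpha}$ at every such zero $x$.

\emph{Choice of $q_{j+1}$.} Since $|D^3\psi^\eta|\le C/\eta$, there is $\rho\in(0,\Lambda/4)$ such that $D^2F$ varies by at most $c_1\eps/8$ between points of $B$ at distance at most $2\rho\eta$. Let
\[
\mathcal C=\big\{x\in\Om:\ |x-\bar x|\le\Lambda\eta,\ \ |\nabla F(x)|\le\eta^{1+\alpha},\ \ \lambda(D^2F(x))\ge c_1\eps/2\big\}.
\]
We take $\eta_{j+1}$ much smaller than $\rho\eta$. Let $q_{j+1}$ be $\eps$ times the sum of those wells of $\psi^{\eta_{j+1}}$ whose supports lie in $B$ and avoid the $\rho\eta$-neighborhood of $\mathcal C$.

\emph{Verification of \eqref{heal}.} Let $x\in\Om\cap B_\ell(\bar x)$ be a zero of $F'$. Suppose first that $|x-x'|\le2\rho\eta$ for some $x'\in\mathcal C$. Then $D^2F\ge\frac14c_1\eps\,\mathrm{Id}$ on the segment from $x'$ to $x$, while $|\nabla F(x)-\nabla F(x')|\le2\eta^{1+\alpha}$. Thus
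\[
|x-x'|\le\frac{8\eta^{1+\alpha}}{c_1\eps}<\frac{\rho\eta}2 .
\]
So $q_{j+1}$ vanishes near $x$, and $D^2F'(x)$ is positive definite by \eqref{split}.

Suppose now that $x$ is farther than $2\rho\eta$ from $\mathcal C$. Since $x\notin\mathcal C$, we have $\lambda(D^2F(x))<c_1\eps/2$. On $\overline B_{L_1\eta_{j+1}}(x)$ we have $q_{j+1}=\eps\psi^{\eta_{j+1}}$, and by \eqref{split} the function $f$ satisfies the hypotheses of Lemma \ref{pattern} there. So $x$ is again nondegenerate. This proves \eqref{heal}.

The points $\bar x_i$ are $\ell$-separated, so the construction stops after finitely many steps. At that step $(v_0,y_0+p_j)\in\mathcal G$ and $\|p_j\|_{C^2}\le C\eps$.
\end{proof}

\section{Asymptotic behavior of generic solutions}\label{asy}

We can now state the main result of the paper. Convergence of measures is weak-$*$ convergence on $\Om$.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^N$, $N\in\{1,2\}$, be a bounded smooth domain, let $\beta<1$, and let $\theta=\chi/(1-\beta)>1$. Then $\mathcal G$ is open and dense in $\X$. For data in $\mathcal G$, the solution of \eqref{P1}--\eqref{P3} has a finite nonempty set of points $x_1,\dots,x_n\in\Om$ such that
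\[
\lim_{t\to T}w(x,t)\simeq\big(\min_i|x-x_i|\big)^{-2/(\chi+\beta-1)},
\]
and the following holds.

(i) If $\theta\le1+2/N$, then $T=\infty$ and
\[
u(t)\overset*\rightharpoonup\sum_iM_i\delta_{x_i},\qquad M_i\ge0,\qquad\sum_iM_i=\int_\Omega u_0 .
\]
For large $t$,
\[
\|w(t)\|_\infty^{1-\beta}\simeq t^{\frac2{2-N(\theta-1)}}\quad\text{if }\theta<1+\tfrac2N,\qquad\ln\|w(t)\|_\infty\simeq t\quad\text{if }\theta=1+\tfrac2N .
\]

(ii) If $\theta>1+2/N$, then $T<\infty$ and
\[
u(t)\overset*\rightharpoonup u_*+\sum_iM_i\delta_{x_i},\qquad0\le u_*\in L^1(\Omega),\qquad M_i>0\text{ for every }i .
\]
\end{theorem}

Density is Theorem \ref{dense}. Fix data in $\mathcal G$; constants may now depend on these data. The zeros $x_1,\dots,x_n$ of $F$ are isolated, and $F\simeq\min_i|x-x_i|^2$. This gives the profile of $w$. By \eqref{T}, $T<\infty$ if and only if $\sigma<2$.

If $\varphi\in C^1(\Om)$ is constant near each $x_i$, then
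\[
\Big|\frac d{dt}\int_\Omega av\varphi\Big|=\Big|\int_\Omega a\nabla v\cdot\nabla\varphi\Big|\le C(\varphi)\sqrt D,
\]
which is integrable on $(0,T)$ by \eqref{tail}. Such functions are dense in $C(\Om)$, so $u(t)$ converges to a measure. Away from the $x_i$, the function $u$ is bounded. Hence the limit has the form $u_*+\sum M_i\delta_{x_i}$ with $0\le u_*\in L^1(\Omega)$ and $M_i\ge0$.

\subsection{Concentration in infinite time}

Let $\sigma\ge2$. By Lemma \ref{decay}, $E(t)\to0$, so $u_*=0$. For large $t$, Lemma \ref{elem}(ii) applies to $y(t)$ and gives
\[
\int_\Omega y^{1-m}\simeq h^{1-\sigma/2}\quad\text{if }\sigma>2,\qquad\int_\Omega y^{1-m}\simeq\ln\frac1h\quad\text{if }\sigma=2 .
\]
By \eqref{mass}, the left side is comparable to $t$. Since $\|w\|_\infty^{1-\beta}$ is a constant multiple of $h^{1-m}$ and $m-1=1/(\theta-1)$, part (i) follows.

\subsection{Concentration in finite time}

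Let $\sigma<2$. Part (ii) follows from the next lemma, which shows that each $M_i$ is positive.

\begin{lemma}\label{dirac}
For each zero $x_i$,
\[
\liminf_{t\to T}\int_{\{|x-x_i|^2\le2(T-t)\}}av>0 .
\]
\end{lemma}

\begin{proof}
Let $h_i(t)=y(x_i,t)$. By \eqref{A1}, $-h_i'\le Ch_i^{\sigma/2}$. Since $h_i(T)=0$,
\begin{equation}\label{rate}
h_i(t)\le C(T-t)^{2/(2-\sigma)} .
\end{equation}
Put $X=x-x_i$ and $\varrho=|X|^2$. If $x_i\in\partial\Omega$, we compute $\varrho$ in normal coordinates, so that $\partial_\nu\varrho=0$ near $x_i$. In both cases, as $X\to0$,
\[
\varrho=|X|^2(1+o(1)),\qquad\nabla\varrho=2X+o(|X|),\qquad\Delta\varrho=2N+o(1).
\]
Let $b=1+\sigma/4$ and $\zeta=\big(2\varrho/(\sigma(T-t))\big)^b$. Then
\[
(\partial_t+L)\zeta=\frac{b\zeta}\varrho\Big[\frac\varrho{T-t}+\Delta\varrho+(b-1)\frac{|\nabla\varrho|^2}\varrho-m\frac{\nabla\varrho\cdot\nabla y}y\Big].
\]

We consider this on the set $\{\zeta\le1\}$, which shrinks to $x_i$ as $t\to T$. Let $A=D^2F(x_i)$. Since $y(t)\to F$ in $C^2$ and $|\nabla y(x_i,t)|\le C\sqrt{h_i}$, we have there
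\[
y=\tfrac12AX\cdot X+o(|X|^2)+O\big(h_i+\sqrt{h_i}\,|X|\big),\qquad\nabla y=AX+o(|X|)+O\big(\sqrt{h_i}\big).
\]
Where $\varrho\ge\Lambda h_i$, the bracket is therefore at most
\[
\frac\sigma2+2N+\sigma-4m+o(1)+O(\Lambda^{-1/2})=-\frac\sigma2+o(1)+O(\Lambda^{-1/2}).
\]
This is negative if $\Lambda$ is large and $t$ is close to $T$.

Where $\varrho\le\Lambda h_i$, the bracket is bounded, because $|\nabla y|\le C\sqrt y$ and $y\ge F\ge c\varrho$. By \eqref{rate}, in this region $\zeta\le1/2$ for $t$ close to $T$, and
\[
(\partial_t+L)\zeta\le Ch_i^{b-1}(T-t)^{-b}\le C(T-t)^{\gamma-1},\qquad\gamma=\frac{(b-1)\sigma}{2-\sigma}>0 .
\]

The function $s\mapsto(1-s)_+^3$ is convex and nonincreasing. So $G=(1-\zeta)_+^3$ satisfies $(\partial_t+L)G\ge-C(T-t)^{\gamma-1}G$ and $\partial_\nu G=0$. By \eqref{div},
\[
\frac d{dt}\int_\Omega avG=\int_\Omega av(\partial_t+L)G\ge-C(T-t)^{\gamma-1}\int_\Omega avG .
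\]
The coefficient is integrable and $v>0$, so $\int avG$ stays bounded away from zero. Since $G\le1$ and $G$ is supported in $\{\varrho\le T-t\}$, the lemma follows.
\end{proof}

\subsection{Stability}

It remains to show that $\mathcal G$ is open. Consider a sequence of data converging in $\X$ to our data, and denote the corresponding objects by $v_j$, $y_j$, $a_j$, $T_j$, $F_j$. By \eqref{A1}, all the functions $y_j(t)$ and $F_j$ lie in one compact subset of $C^2$. By Theorem \ref{local}(ii), $\liminf T_j\ge T$ and $y_j(t)\to y(t)$ for each $t<T$. In view of Lemma \ref{elem}(ii), it suffices to prove that $F_j\to F$ uniformly.

Let $T=\infty$. By \eqref{tail}, $\|\nabla F_j-\nabla y_j(t)\|_{L^2}\le C(1+t)^{-\delta/4}$, uniformly in $j$. Hence $\nabla F_j\to\nabla F$ in $L^2$. Since $\min F_j=\min F=0$, compactness gives $F_j\to F$.

Let $T<\infty$. As $|F_j-y_j(t)|\le C(T_j-t)$, it suffices to prove that $T_j\to T$. Suppose that $T_j>T+\eps$ along a subsequence, where we may take $\eps>0$ as small as we wish. For large $j$, the function $f_j=y_j(T+\eps)$ is uniformly within $C\eps$ of $F$, and by compactness it is close to $F$ in $C^2$. Lemma \ref{elem}(ii) then gives
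\begin{equation}\label{ui}
\int_{\{f_j\le s\}}f_j^{1-m}\le Cs^{1-\sigma/2}\qquad\text{for }0<s<1 .
\end{equation}

Let $P_1>0$ be smaller than the lower limit in Lemma \ref{dirac} for $x_1$. Given $s$, choose $k>0$ with $ks^{-m}|\Omega|\le P_1/2$. Since $v\le Cy^{\sigma/2}$, we have $v\le k$ near $(x_1,T)$. Hence $\int a\min(v,k)>P_1$ at some time $t_0<T$, and the same holds for $(v_j,y_j)$ when $j$ is large. By \eqref{lyap} with $H(v)=(v-k)_+$ and by \eqref{mass}, the quantity $\int a_j\min(v_j,k)$ is nondecreasing in time. The set $\{y_j>s\}$ contributes at most $P_1/2$ to it. Therefore
\[
\int_{\{y_j(t)\le s\}}a_jv_j\ge\frac{P_1}2\qquad\text{for }T\le t\le T+\eps .
\]
These sets are contained in $\{f_j\le s\}$, and $\partial_ty_j^{1-m}=(m-1)a_jv_j$. Integrating in time, we see that the left side of \eqref{ui} is at least $(m-1)P_1\eps/2$. For small $s$ this is a contradiction. The proof of Theorem \ref{main} is complete.\qed

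\begin{remark}\label{small}
The condition $\theta>1$ is necessary. Let $0<\theta\le1$, $z=w^{1-\beta}/(1-\beta)$ and $V=uz^{-\theta}$. Then $z_t=u$ and
\[
V_t=\Delta V+\theta\nabla\ln z\cdot\nabla V-\theta z^{\theta-1}V^2 .
\]
Put $\bar z=A+Bt$, with $A>\max z(\cdot,0)$ and $B=A^\theta\max V(\cdot,0)$. As long as $z\le\bar z$, the comparison principle gives $V\le B\bar z^{-\theta}$, and hence $u\le B$. So $z<\bar z$ persists, and $u$ is bounded uniformly in time.
\end{remark}

\begin{remark}
We do not claim that $n=1$ generically, nor that $\mathcal G$ is dense in a topology stronger than $C^2$. The case $N\ge3$ is not covered, because the bound in Lemma \ref{block} then becomes superlinear in $K$.
\end{remark}

\end{document}
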